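\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\reals{\mathbb R}\def\E{\mathbb E}\def\prob{\mathbb P}\def\normal{{\sf N}}
\def\sT{{\sf T}}\def\id{{\rm I}}\def\de{{\rm d}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\ind{\mathbb I}
\def\hth{\widehat\theta}\def\tth{\theta^*}
\def\dth{\widehat\theta^{\rm d}}\def\uth{\widehat\theta^{\rm u}}
\def\htau{\widehat\tau}\def\hk{\widehat k}\def\hr{\widehat r}
\def\TV{d_{\rm TV}}\def\sign{{\rm sign}}\def\supp{{\rm supp}}
\def\cQ{\mathcal Q}\def\cI{\mathcal I}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cT{\mathcal T}\def\cR{\mathcal R}\def\bB{\mathbb B}\def\uo{\underline\omega}

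\title{Debiasing the Lasso:\\ Joint Gaussian Limits at the Optimal Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on many coefficients of a high-dimensional linear model requires the joint distribution of their estimates. For Gaussian designs with known covariance, Javanmard and Montanari showed that all $p$ coordinates of the debiased Lasso are approximately Gaussian if the sparsity satisfies $s=o(n/(\log p)^2)$ and the precision matrix obeys an $\ell_1$ condition. Later work reached the optimal sample size for a single contrast, or on average over coordinates.

We obtain it for the whole vector. With the degrees-of-freedom adjustment, the studentized debiased Lasso is within $C\,s\log(ep/s)/n$ of a $p$-dimensional Gaussian in \emph{total variation}. No $\ell_1$ condition is needed, and the rate is sharp.

When this ratio does not vanish, the deviation from normality has rank one: with high probability, the error of the estimator equals a scaled Gaussian vector plus a multiple, of order $n^{-1/2}$, of the error of the Lasso. This holds for $n\ge Cs\log(ep/s)$ and, when $p=O(n)$, everywhere above the Donoho--Tanner transition. As a consequence, the unadjusted estimator of Javanmard and Montanari has a Gaussian approximation in sup norm for $s\le cn/\log p$, provided $\log p=o(n)$.
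\end{abstract}

\section{Introduction}

\subsection{Background}

We observe
\begin{equation}
y=X\tth+w,\qquad w\sim\normal(0,\sigma^2\id_n),
\end{equation}
where $X\in\reals^{n\times p}$ is independent of $w$ and has i.i.d.\ $\normal(0,\Sigma)$ rows. Put $\Omega=\Sigma^{-1}$. The Lasso \cite{Tib96} and its debiased version \cite{ZZ14,vdG14,JM14a} are
\begin{equation}\label{eq:unadj}
\hth=\arg\min_\theta\Big\{\frac1{2n}\|y-X\theta\|_2^2+\lambda\|\theta\|_1\Big\},\qquad
\uth=\hth+\frac1n\Omega X^\sT(y-X\hth).
\end{equation}
Suppose that $\tth$ is $s$-sparse, $\lambda\asymp\sigma\sqrt{(\log p)/n}$, and $\Sigma$ is well conditioned. Suppose also that the principal submatrices of $\Sigma$ of size $O(s)$ have inverses with $\ell_\infty$ operator norm at most $\rho$. The main theorem of Javanmard and Montanari \cite[Theorem 3.8]{JM18} states that
\begin{equation}\label{eq:JM}
\sqrt n(\uth-\tth)=\frac1{\sqrt n}\Omega X^\sT w+R,\qquad
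\|R\|_\infty=O_P\Big(\rho\sigma\sqrt{\frac sn}\,\log p\Big).
\end{equation}
All coordinates are thus Gaussian at once if $s=o(n/(\log p)^2)$. That paper asks whether $s=o(n/\log p)$, the condition for consistent estimation, is enough.

Bellec and Zhang \cite{BZ22} settled the question for one contrast $\<a,\tth\>$ chosen in advance. They showed that, without the bound $\rho$, one has to adjust for the degrees of freedom $\hk=\|\hth\|_0$, as proposed in \cite{JM14b}. The adjusted estimator and its estimated noise scale are
\begin{equation}\label{eq:adj}
\dth=\hth+\frac{\Omega X^\sT(y-X\hth)}{n-\hk},\qquad \htau=\frac{\|y-X\hth\|_2}{n-\hk}.
\end{equation}
For one contrast, the remainder in \cite{BZ22} has order $\sigma\sqrt{s\log(p/s)/n}$. The joint question remains:
\begin{quote}\emph{Is the entire debiased vector Gaussian at the sample size needed for estimation?}\end{quote}
A better bound on $R$ in \eqref{eq:JM} cannot answer it, because that bound is attained already for $\Sigma=\id$ (Proposition \ref{propo:lower}(c)). In that example the entries of $R$ outside the support are themselves Gaussian, and their maximum exceeds a typical entry by a factor $\sqrt{\log p}$. They have to be absorbed into the Gaussian term.

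\subsection{Main results}

Here are simplified versions of our two theorems. In both, $\Sigma_{jj}\le1$, the spectrum of $\Sigma$ is bounded away from $0$ and $\infty$, $\tth$ is $s$-sparse, and $\lambda=\kappa\sigma\sqrt{\log(ep/s)/n}$ for a fixed $\kappa>\sqrt2$.

\begin{thm}[Total variation]\label{thm:introTV}
If $n\ge Cs\log(ep/s)$, then
\[
\TV\Big(\frac{\dth-\tth}{\htau},\ \normal(0,\Omega)\Big)\le C\,\frac{s\log(ep/s)}n .
\]
\end{thm}

\begin{remark}
This is a distance between laws on $\reals^p$, and $p$ may be exponentially large in $n$. The bound is sharp (Section \ref{sec:lower}). In particular, within this range and for every $\Sigma$, the worst-case distance tends to zero if and only if $s\log(ep/s)=o(n)$.
\end{remark}

\begin{thm}[Rank-one remainder]\label{thm:introRank}
If $n\ge Cs\log(ep/s)$, there are independent $Z\sim\normal(0,\Omega)$ and $g\sim\normal(0,1)$, on an enlarged probability space, such that with probability tending to one as $n\to\infty$,
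\[
\dth-\tth=\htau Z+\frac{g+o(1)}{\sqrt{n-\hk}}\,(\hth-\tth).
\]
The same holds if $p=O(n)$, $\lambda\asymp\sigma/\sqrt n$, and $n$ exceeds the Donoho--Tanner threshold by any fixed factor larger than one.
\end{thm}

\begin{remark}
The $o(1)$ term is a scalar. Hence the remainder in $\sqrt n(\dth-\tth)$ has the size of $\hth-\tth$ in every norm. For the estimator $\uth$, under the conditions of \eqref{eq:JM} and with a multiple of $Z$ as the Gaussian term, Corollary \ref{coro:JM} gives the remainder bound
\[
O_P\Big(\rho\sigma\Big(\frac sn+\frac1{\sqrt n}\Big)\sqrt{\log p}\Big)
\qquad\text{in place of}\qquad O_P\Big(\rho\sigma\sqrt{\frac sn}\,\log p\Big).
\]
For bounded $\rho$ and $p\to\infty$, it vanishes whenever $s\le cn/\log p$ and $\log p=o(n)$.
\end{remark}

\subsection{Extensions and applications}

\noindent{\bf Simultaneous inference.} By Theorem \ref{thm:introTV}, for every Borel set $\mathcal A\subseteq\reals^p$ the region $\dth-\htau\mathcal A$ covers $\tth$ with probability $\prob(Z\in\mathcal A)+O(s\log(ep/s)/n)$. This includes simultaneous intervals, ellipsoids for groups of any size, and intervals for contrasts selected from the data. For rectangles, Corollary \ref{coro:sup} goes on to the range where $s\log(ep/s)$ is of order $n$.

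\medskip\noindent{\bf Unknown covariance.} The sup-norm statements persist when $\Omega$ is estimated by the node-wise Lasso and its rows have $o(\sqrt n/\log p)$ nonzero entries (Corollary \ref{coro:unknown}).

\medskip\noindent{\bf Scope.} The proofs use that both design and noise are Gaussian. We have not optimized the constant $C$ in the sample size, or the rates hidden in Theorem \ref{thm:introRank}.

\subsection{Organization and contributions}

Section \ref{sec:related} reviews earlier work. The remaining material is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:results} states the two theorems in non-asymptotic form, with their sup-norm consequences.
\item Section \ref{sec:lower} gives lower bounds for the total variation distance and for the remainder in \eqref{eq:JM}.
\item Sections \ref{sec:proofRank} and \ref{sec:proofTV} prove the theorems. The lemmas and lower bounds are proved in the appendices.
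\end{enumerate}

\section{Related work}\label{sec:related}

The first analyses of debiasing \cite{ZZ14,vdG14,JM14a} need $s=o(\sqrt n/\log p)$, and this cannot be avoided in general if $\Sigma$ is unknown \cite{CG17}. The results closest to ours are \eqref{eq:JM} and the single-contrast theory of \cite{BZ22}, which also treats unknown covariance.

For $n\asymp p$, the Lasso is described by a denoising problem whose parameters solve the state evolution equations \cite{BM12,MM21,CMW23}. Celentano, Montanari and Wei \cite{CMW23} establish this for correlated designs down to the Donoho--Tanner transition. Their results on $\dth$ concern Lipschitz observables, such as averages over coordinates. Bellec and Zhang \cite{BZ23} prove normality in most fixed directions, and find that the variance is inflated along the others. The last term in Theorem \ref{thm:introRank} accounts for this inflation. See also \cite{Liu24} for approximations valid for most coordinates. We are not aware of an earlier Gaussian approximation of the joint law of all coordinates at these sample sizes.

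Several tools are borrowed. We compute a density by the Kac--Rice method \cite{AW09}, which was applied to empirical risks in \cite{MBB20,AMS25}. For fixed designs, the joint density of the Lasso and its subgradient appears in \cite{Zho14}. Our auxiliary chi variable is suggested by Gordon's auxiliary problem \cite{TOH15}. The use of second-order Stein bounds for the model size comes from \cite{BZ21}. Lemma \ref{lem:knots} removes one coordinate at a time, in the spirit of \cite{JM18}.

\section{Main results: joint Gaussian limit theorems}\label{sec:results}

\subsection{General notations}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{L^m}$ for the $L^m$ norm of a random variable. For a matrix, $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|_\infty$ is the largest $\ell_1$ norm of a row. The distance $\TV$ is the largest difference between the probabilities of a Borel set. The densities of $\normal(0,1)$, $\normal(0,\id_p)$ and the chi law with $n$ degrees of freedom are $\phi$, $\phi_p$ and $f_n$. We put $h_m(x)=x^{m-1}e^{-x}/(m-1)!$.

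The Lasso is almost surely unique, with $\hk\le n$ \cite{Tib13}. On $\{\hk=n\}$, define $\dth$ and $\htau>0$ arbitrarily. Throughout,
\[
\Sigma_{jj}\le1\ \text{ for all }j,\qquad 0<C_{\min}\id\preceq\Sigma\preceq C_{\max}\id .
\]
We work in one of two regimes.
\begin{itemize}
\item[(A)] \emph{Sparse regime.} For some $1\le s\le p$ and a fixed $\kappa>\sqrt2$,
\[
\|\tth\|_0\le s,\qquad \lambda\ge\kappa\sigma\sqrt{\frac{\log(ep/s)}n},\qquad \eps\equiv\frac{s\lambda^2}{\sigma^2}\le c_0 .
\]
Here $c_0>0$ is a small enough constant depending on $C_{\min},C_{\max},\kappa$.
\item[(B)] \emph{Proportional regime.} For a fixed $K\ge1$, we have $p\le Kn$, $K^{-1}\le\sqrt n\lambda/\sigma\le K$, and $n_{\rm DT}\le(1-K^{-1})n$, where
\[
n_{\rm DT}=\inf_{a\ge0}d(a),\qquad d(a)=\E\min_{x\in\partial\|\tth\|_1}\|\zeta-a\Omega^{1/2}x\|^2,\qquad\zeta\sim\normal(0,\id_p).
\]
\end{itemize}
The number $n_{\rm DT}$ is the usual expression for the threshold of $\ell_1$ recovery \cite{ALMT14}. For $\Sigma=\id$ it gives the Donoho--Tanner curve, below which the Lasso has unbounded worst-case noise sensitivity \cite{DMM11}. Positive constants $c,C,C_1,\dots$ depend only on $C_{\min}$, $C_{\max}$, and $\kappa$ or $K$.

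\subsection{Preliminaries}

In this subsection and in all proofs we rescale so that $\sigma=1$, and put $\Lambda=n\lambda$.

For $\zeta\in\reals^p$ and $t,\omega\ge0$, let $\xi=\Sigma^{1/2}\zeta$ and consider the denoising problem
\begin{equation}\label{eq:denoise}
H=\arg\min_{x\in\reals^p}\Big\{\frac12\<x,\Sigma x\>-\<\xi,x\>+\omega\|t\tth+x\|_1\Big\}.
\end{equation}
Set $\Theta=t\tth+H$, $B=\Sigma^{1/2}H$ and $u=\xi-\Sigma H$. The optimality condition is $u\in\omega\,\partial\|\Theta\|_1$. Let $T=\supp(\Theta)$ and $k=|T|$. Let $P$ be the orthogonal projector onto $\Sigma^{1/2}\reals^T$, let $P^\perp=\id-P$, and put $\nu=P(\zeta-B)$. Then
\[
B=P^\perp B+P\zeta-\nu,\qquad P^\perp B=-tP^\perp\Sigma^{1/2}\tth,\qquad
\nu=\omega\,(\Sigma^{1/2})_{\cdot,T}\Sigma_{T,T}^{-1}\sign(\Theta_T).
\]
Thus $B$ is continuous and piecewise affine in $(\zeta,t,\omega)$, with
\begin{equation}\label{eq:deriv}
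\nabla_\zeta B=P,\qquad t\,\partial_tB=P^\perp B,\qquad \omega\,\partial_\omega B=-\nu .
\end{equation}
These formulas hold almost everywhere, also along any smooth path of parameters. For $t,\omega>0$ define
\begin{gather*}
r=\Lambda/\omega,\qquad\mu=tr,\qquad U=\mu+\<\zeta,B\>,\qquad V=t^2+\|B\|^2,\qquad D=\<\zeta,B\>-k,\\
A=t^2+\|P^\perp B\|^2,\qquad J=\frac{A\,(n-k+\|\nu\|^2)+\<B,\nu\>^2}{V\,(n-k)}\quad(k<n).
\end{gather*}
We regard all of these as functions of $(\zeta,t,\omega)$, or equivalently of $(\zeta,t,r)$. Their expectations are taken with $\zeta\sim\normal(0,\id_p)$. Gaussian integration by parts gives $\E D=0$.

The first lemma expresses the law of the Lasso through these functions. Put
\[
b=\Sigma^{1/2}(\hth-\tth),\qquad v=\Omega^{1/2}X^\sT(y-X\hth),\qquad\hr=\|y-X\hth\|,
\]
and
\[
\zeta^{\rm d}=\Sigma^{1/2}\frac{\dth-\tth}{\htau}=\frac{v+(n-\hk)b}{\hr},\qquad
a_n=2\sqrt2\,\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}=2\sqrt n\,(1+O(1/n)).
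\]

\begin{lemma}[Densities]\label{lem:density}
The following hold for every $\Sigma\succ0$, $\tth$ and $\lambda>0$.

(a) Let $\chi$ have density $f_n$ and be independent of the data. Put $\tilde t=\chi/\sqrt{1+\|b\|^2}$ and $\tilde\zeta=v/\hr+\tilde t\,b$. At $(\zeta,t,r)=(\tilde\zeta,\tilde t,\hr)$ we have $H=\tilde t(\hth-\tth)$ and $k=\hk$. On $\{\hk<n\}$, this triple has density
\[
\phi_p(\zeta)\;a_n\frac{\sqrt V}t\,\phi\Big(\frac{U-V}t\Big)\,h_{n-k}(\mu)\,J\;\ind\{k<n\}.
\]

(b) On $\{\hk<n\}$, the pair $(\zeta^{\rm d},1/\htau)$ has density at $(\zeta,t)$ equal to
\[
\phi_p(\zeta)\sum_{i=0}^{n-1}\bigg[\ind\{k=i\}\,\frac{a_n\mu}{t^2f_n(\sqrt V)}\,\phi\Big(\frac{U-V}t\Big)\,h_{n-k}(\mu)\,J\bigg]_{r=(n-i)/t}.
\]
\end{lemma}

Next we bound the denoising problem by a single random variable. Fix a constant $\eta\in(0,1/10]$ and an integer $s$ with $\max(1,\|\tth\|_0)\le s\le p$. Call $\cI=[\omega_-,\omega_+]$ \emph{admissible} if
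\[
\omega_-\ge c,\qquad\omega_+\le C\omega_-,\qquad\uo\equiv(1-\eta)^2\omega_-\ge\sqrt{2\log(p/s)}.
\]
For such an interval put $q=s\omega_-^2$, $\overline T=\{j:|u_j|\ge(1-\eta)\omega\}\supseteq T$, and
\[
\cQ=q+\sum_{j=1}^p(|\xi_j|-\uo)_+^2+\sum_{j=1}^p\big(\sqrt{C_{\min}}\,|(\Omega\xi)_j|-\uo\big)_+^2 .
\]
Note that $\cQ$ depends on $\zeta$ only. The \emph{speed} of a $C^1$ path $x\mapsto(t(x),\omega(x))$ is $|\dot t|/t+|\dot\omega|/\omega$, and its \emph{length} is the integral of its speed.

\begin{lemma}[Envelope]\label{lem:envelope}
For an admissible interval, $\prob(\cQ>C_2q+x)\le e^{-c(q+x)}$ for all $x\ge0$. For all $\zeta$, $t>0$ and $\omega\in\cI$,
\[
\|B\|^2+\|\nu\|^2+\|P\zeta\|^2+|\<\zeta,B\>|+\omega^2|\overline T|+k\le C\cQ .
\]
Along a path of length $\ell$ in $(0,\infty)\times\cI$, the vector $B$ moves by at most $C\ell\sqrt\cQ$, while $\|B\|^2$ and $\<\zeta,B\>$ change by at most $C\ell\cQ$.
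\end{lemma}

A \emph{knot} of a path is a point $x$ at which $\Theta_j=0$ and $|u_j|=\omega$ for some $j$.

\begin{lemma}[Knots]\label{lem:knots}
Fix a path in $(0,\infty)\times\cI$, indexed by a compact interval, with speed at most $a$. Almost surely it has finitely many knots, $T$ is constant between them, and only one $j$ is involved in each. In particular, the one-sided limits of $k$ at a knot $x$ belong to $\{k(x),k(x)+1\}$. For every measurable $F\ge0$,
\[
\E\sum_{\text{knots }x}F(x,k(x))\le Ca\,\E\Big[\cQ\int F(x,k(x))\,\de x\Big].
\]
A path of length $\ell$ has at most $C\ell q$ knots in expectation.
\end{lemma}

We use two standard Gaussian inequalities. For $m\ge2$, a locally Lipschitz function $f$ of polynomial growth, and a Lipschitz field $\varphi:\reals^p\to\reals^p$,
\begin{equation}\label{eq:meyer}
\|f-\E f\|_{L^m}\le C_m\big\|\,\|\nabla f\|\,\big\|_{L^m},\qquad
\|\<\zeta,\varphi\>-{\rm div}\,\varphi\|_{L^m}\le C_m\big\|\,\|\varphi\|+\|\nabla\varphi\|_F\big\|_{L^m}.
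\end{equation}
The constant $C_m$ depends only on $m$. The first is the $L^m$ Poincar\'e inequality \cite{Pis86}. The second is Meyer's bound for the divergence \cite[Section 1.5]{Nua06}.

Finally we center the parameters at a solution of the state evolution equations of \cite{CMW23}, which in our variables read $\E U=\E V=n$. A subscript $*$ denotes evaluation at that solution.

\begin{lemma}[State evolution]\label{lem:SE}
Under (A) or (B), there is $(t_*,\omega_*)$ such that
\[
\E U_*=\E V_*=n,\qquad cn\le t_*^2\le n,\qquad cn\le\mu_*=n-\E k_*\le n .
\]
There is an admissible $\cI\supseteq[(1-\eta)\omega_*,2\omega_*]$ with $q\le Cn$. Under (A), moreover, $q\asymp n\eps$ and $\omega_-\ge0.8\sqrt n\lambda$. In both regimes, for $2\le m\le10$,
\begin{equation}\label{eq:moments}
\|U_*-n\|_{L^m}+\|V_*-n\|_{L^m}+\|D_*\|_{L^m}+\|k_*-\E k_*\|_{L^m}\le C\sqrt q .
\end{equation}
\end{lemma}

Lemmas \ref{lem:density}--\ref{lem:SE} are proved in Appendices \ref{app:density}--\ref{app:SE}.

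\subsection{Statement of main theorems}

\subsubsection{Known covariance}

\begin{thm}[Total variation]\label{thm:TV}
Under (A),
\[
\TV\Big(\frac{\dth-\tth}\htau,\ \normal(0,\Omega)\Big)\le C\,\frac{s\lambda^2}{\sigma^2}.
\]
\end{thm}

\begin{thm}[Rank-one remainder]\label{thm:rank}
Assume (A) or (B). On an enlarged probability space there are independent $Z\sim\normal(0,\Omega)$ and $g\sim\normal(0,1)$, and an event $\cE$ with $\prob(\cE)\ge1-Cn^{-1/5}$, such that on $\cE$,
\begin{equation}\label{eq:rank}
\dth-\tth=\htau Z+\frac{g+\delta}{\sqrt{n-\hk}}\,(\hth-\tth)
\end{equation}
for a random scalar $\delta$ with $|\delta|\le Cn^{-1/10}$. On $\cE$ we also have $n-\hk\ge cn$ and $c\sigma\le\sqrt n\,\htau\le C\sigma$.
\end{thm}

The first corollary concerns the estimator and the hypotheses of \cite{JM18}.

\begin{coro}[Unadjusted estimator]\label{coro:JM}
Let $p\ge2$, $\max(1,\|\tth\|_0)\le s\le p$, $\lambda\ge8\sigma\sqrt{(\log p)/n}$ and $s\lambda^2\le c_0\sigma^2$. Suppose that $\|\Sigma_{I,I}^{-1}\|_\infty\le\rho$ whenever $|I|\le(1+32C_{\max}/C_{\min})s$. Then, with probability at least $1-Cn^{-1/5}-2/p$,
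\[
\sqrt n(\uth-\tth)=\frac{\|y-X\hth\|}{\sqrt n}\,Z+R,\qquad\|R\|_\infty\le C\rho\lambda\Big(1+|g|+\frac s{\sqrt n}\Big).
\]
\end{coro}

\begin{coro}[Rectangles]\label{coro:sup}
Assume (A) or (B), let $n,p\to\infty$, and put $\Delta_n=\sqrt{(\log p)/n}+\|\Omega\|_\infty\lambda/\sigma$. Then
\[
\|(\dth-\tth)/\htau-Z\|_\infty=O_P(\Delta_n).
\]
If $\Delta_n\sqrt{\log p}\to0$, then $\prob((\dth-\tth)/\htau\in\mathcal A)-\prob(Z\in\mathcal A)\to0$ uniformly over all rectangles $\mathcal A\subseteq\reals^p$.
\end{coro}

Under (B) the last condition reduces to $\|\Omega\|_\infty=o(\sqrt{n/\log p})$. For comparison, $\|\Omega\|_\infty\le C\sqrt n$ always holds in that regime.

\subsubsection{Unknown covariance}

\begin{coro}\label{coro:unknown}
Replace $\Omega$ in \eqref{eq:unadj} and \eqref{eq:adj} by any data-dependent matrix $M$. Then the sup-norm bound in Corollary \ref{coro:JM} increases by at most $\sqrt n\lambda\|M-\Omega\|_\infty$. The one in Corollary \ref{coro:sup} increases by at most $C\sqrt n(\lambda/\sigma)\|M-\Omega\|_\infty$.
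\end{coro}

Suppose the rows of $\Omega$ have at most $s_\Omega=o(n/\log p)$ nonzero entries. The node-wise Lasso, with penalty a large multiple of $\sqrt{(\log p)/n}$, then satisfies $\|M-\Omega\|_\infty=O_P(s_\Omega\sqrt{(\log p)/n})$ \cite[Theorem 2.4]{vdG14}. For $\lambda\asymp\sigma\sqrt{(\log p)/n}$, the extra term vanishes if $s_\Omega=o(\sqrt n/\log p)$. In this case the requirement $s=o(n/(\log p)^2)$ of \cite[Theorem 3.13]{JM18} is likewise relaxed to $s\le cn/\log p$.

\section{Lower bounds}\label{sec:lower}

Let $d^*$ be the supremum of the distance in Theorem \ref{thm:TV} over all $\tth$ with $\|\tth\|_0\le s$.

\begin{propo}\label{propo:lower}
Assume (A).
\begin{itemize}
\item[(a)] For every $\Sigma$, we have $d^*\ge c\eps-Cn^{-1/10}$.
\item[(b)] If $\Sigma=\id$, $p\ge n\ge C$ and $\lambda\ge8\sigma\sqrt{(\log p)/n}$, then $d^*\ge c\eps$.
\item[(c)] In the setting of (b), there is an $s$-sparse $\tth$ for which, with probability tending to one as $n\to\infty$,
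\[
\Big\|\sqrt n(\uth-\tth)-\frac1{\sqrt n}X^\sT w\Big\|_\infty\ge c\,\sigma\sqrt{\frac sn}\,\log p .
\]
\end{itemize}
\end{propo}

The proof is in Appendix \ref{app:lower}. Parts (a) and (b) show that the rate in Theorem \ref{thm:TV} is optimal. Part (a) also shows that the last term of \eqref{eq:rank} cannot be dropped. By part (c), the improvement over \eqref{eq:JM} requires a different Gaussian vector.

\section{Proof of Theorem \ref{thm:rank} (rank-one remainder)}\label{sec:proofRank}

\subsection{Outline of the proof}

With $\mu=\tilde t\,\hr$, the definitions give the identity
\begin{equation}\label{eq:identity}
\zeta^{\rm d}=\tilde\zeta+\frac{n-\hk-\mu}{\hr}\,b .
\end{equation}
So it suffices to show that $\tilde\zeta$ and $(n-\hk-\mu)/\sqrt{n-\hk}$ are nearly independent standard Gaussians. Consider the density in Lemma \ref{lem:density}(a) for fixed $\zeta$. The factor $J$ is, up to normalization and a small error, the Jacobian of $(t,r)\mapsto(U,V)$. The remaining factors are nearly Gaussian densities in $U-V$ and in
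\begin{equation}\label{eq:nkmu}
n-k-\mu=n-U+D .
\end{equation}
Lemma \ref{lem:knots} shows that $D$ is nearly constant over the relevant values of $(t,r)$. The integral over $(t,r)$ is therefore close to one for most $\zeta$, which leaves $\phi_p(\zeta)$ as the density of $\tilde\zeta$.

\subsection{Technical steps}

We may assume that $n$ exceeds any given constant. Put $L=n^{1/50}$ and use the coordinates
\[
t=t_*e^{z_1/\sqrt n},\qquad r=r_*e^{z_2/\sqrt n},\qquad z\in\bB\equiv\{z\in\reals^2:\|z\|\le C_1L\},
\]
with $C_1$ chosen below. On $\bB$ we have $\omega\in\cI$. Let
\[
\cG=\big\{\zeta:\ \cQ\le C_3n,\ \ \max(|U_*-n|,|V_*-n|,|D_*|)\le L\sqrt n\big\}.
\]
For $C_3$ large, Lemma \ref{lem:envelope} and \eqref{eq:moments} with $m=10$ give $\prob(\cG^c)\le Cn^{-1/5}$. By Lemma \ref{lem:envelope}, on $\cG\times\bB$,
\begin{equation}\label{eq:window}
|U-n|+|V-n|+|\mu-\mu_*|\le CL\sqrt n .
\end{equation}

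\medskip\noindent$\bullet$ \emph{A change of variables.} Fix $\zeta\in\cG$ and define the Lipschitz map
\[
\Psi(z)=\frac1{\sqrt n}\Big(\frac{V-n}2,\ U-\frac{V+n}2\Big).
\]
By \eqref{eq:deriv} and $r\,\partial_r=-\omega\,\partial_\omega$,
\begin{equation}\label{eq:jac}
\nabla\Psi=\frac1n\begin{pmatrix}A&\<B,\nu\>\\ U-V-\<B,\nu\>&\mu+\|\nu\|^2\end{pmatrix}.
\end{equation}
The entries are bounded. We have $A\ge t^2\ge cn$, $\mu\ge cn$ and $|U-V|\le CL\sqrt n$. Hence, for large $n$, the symmetric part of $\nabla\Psi$ is at least $c_1\id$, with $c_1$ independent of $C_1$. It follows that
\[
\<\Psi(z)-\Psi(z'),z-z'\>\ge c_1\|z-z'\|^2\qquad\text{on }\bB .
\]
So $\Psi$ is injective. If $\|x-\Psi(0)\|<c_1C_1L$, then $\<\Psi(z)-x,z\>>0$ on $\partial\bB$, and Brouwer's theorem gives $x\in\Psi(\bB)$. Since $\|\Psi(0)\|\le2L$, we can choose $C_1$ so that the injective map
\[
z\mapsto(g_1,g_2)\equiv\Big(\frac{n-U+D_*}{\sqrt{\mu_*}},\ \frac{U-V}{t_*}\Big)
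\]
covers $[-L,L]^2$. Its Jacobian has absolute value $2n\det\nabla\Psi/(t_*\sqrt{\mu_*})$. Define
\[
\pi_0(\zeta,z)=\frac{2n}{t_*\sqrt{\mu_*}}\,\phi(g_1)\phi(g_2)\det\nabla\Psi\le C .
\]
By the area formula, $(\zeta,z)\mapsto(\zeta,g_1,g_2)$ carries the measure $\phi_p\pi_0$ on $\cG\times\bB$ to the restriction of $\normal(0,\id_{p+2})$ to a set containing $\cG\times[-L,L]^2$. In particular, this measure has mass at least $1-Cn^{-1/5}$.

\medskip\noindent$\bullet$ \emph{Bounding $D-D_*$.} Fix $z\in\bB$ and let $\zeta$ be standard Gaussian. The ranges of $P$ and $P_*$ both contain $\Sigma^{1/2}\reals^{T\cap T_*}$. Subtracting the projector onto this space from both gives $\|P-P_*\|_F^2\le|T\triangle T_*|$. The right side is at most the number of knots on the segment from $0$ to $z$, a path of length at most $CL/\sqrt n$. Apply \eqref{eq:meyer} to $\varphi=B-B_*$, and then Lemmas \ref{lem:envelope} and \ref{lem:knots}:
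\begin{equation}\label{eq:Dinc}
\E(D-D_*)^2\le C\,\E\|B-B_*\|^2+C\,\E|T\triangle T_*|\le CL^2+CL\sqrt n\le CL\sqrt n .
\end{equation}

\medskip\noindent$\bullet$ \emph{Comparing densities.} Let $\cH=\{(\zeta,z)\in\cG\times\bB:|D-D_*|\le n^{2/5}\}$. On $\cH$, \eqref{eq:nkmu} and \eqref{eq:window} give $|n-k-\mu|\le CL\sqrt n$, so $n-k\ge cn$. Since $\de t\,\de r=(\mu/n)\,\de z$, Lemma \ref{lem:density}(a) shows that the density of $(\tilde\zeta,z)$ on $\cH$ is $\phi_p\pi_1$, where
\[
\pi_1=a_n\frac{\sqrt V}t\,\phi\Big(\frac{U-V}t\Big)\,h_{n-k}(\mu)\,\frac{\mu J}n .
\]
Write $\simeq$ for equality up to a factor $1+O(L^3/\sqrt n)$. Comparing \eqref{eq:jac} with the definition of $J$, and using $A\mu\ge cn^2$, we get $\mu J\simeq n\det\nabla\Psi$. Also $a_n\sqrt V\simeq2n$ and $t^{-1}\phi((U-V)/t)\simeq t_*^{-1}\phi(g_2)$. By Stirling's formula and \eqref{eq:nkmu},
\[
h_{n-k}(\mu)\simeq\frac1{\sqrt{\mu_*}}\,\phi\Big(g_1+\frac{D-D_*}{\sqrt{\mu_*}}\Big).
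\]
As $\phi$ is Lipschitz, it follows that on $\cH$,
\[
\pi_1\ge(1-CL^3/\sqrt n)\,\pi_0-C|D-D_*|/\sqrt n .
\]
Let ${\sf m}$ be the measure with density $\phi_p\min(\pi_0,\pi_1)$ on $\cH$. The area of $\bB$ is $O(L^2)$. By \eqref{eq:Dinc}, Cauchy--Schwarz and Chebyshev's inequality,
\[
1-{\sf m}(\cH)\le Cn^{-1/5}+\frac{CL^3}{\sqrt n}+CL^2\Big(\frac{\sqrt L}{n^{1/4}}+\frac{L\sqrt n}{n^{4/5}}\Big)\le Cn^{-1/5}.
\]

\medskip\noindent$\bullet$ \emph{The coupling.} The law of $(\tilde\zeta,z)$ dominates ${\sf m}$. Using an independent uniform variable, define an event $\cE$ on which this pair has law ${\sf m}$. On $\cE$ put $(\zeta',g)=(\tilde\zeta,g_1)$. The law of $(\zeta',g)$ on $\cE$ is dominated by $\normal(0,\id_{p+1})$. On $\cE^c$, draw $(\zeta',g)$ from the normalized difference of these two measures. Then $(\zeta',g)\sim\normal(0,\id_{p+1})$ exactly. Set $Z=\Omega^{1/2}\zeta'$.

On $\cE$ we have $(\tilde\zeta,z)\in\cH$, $k=\hk$, $|g|\le CL$ and $|n-\hk-\mu_*|\le CL\sqrt n$. Hence
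\[
\frac{n-\hk-\mu}{\sqrt{n-\hk}}=\frac{\sqrt{\mu_*}\,g+D-D_*}{\sqrt{n-\hk}}=g+O(n^{-1/10}).
\]
Multiplying \eqref{eq:identity} by $\htau\,\Omega^{1/2}$ gives \eqref{eq:rank}. Finally, $\htau=\hr/(n-\hk)\simeq1/t_*$. \qed

\subsection{Proof of the corollaries}

On $\cE$ we have $H=t(\hth-\tth)$, $t\asymp\sqrt n$, $\omega\in\cI$, $\omega\asymp\sqrt n\lambda$ and $\xi=\Sigma Z$.

\begin{proof}[Proof of Corollary \ref{coro:JM}]
Condition (A) holds with $\kappa=2$. With probability at least $1-2/p$ we have $\|\Sigma Z\|_\infty\le2\sqrt{\log p}$. On $\cE$ this implies $\|\xi\|_\infty\le\omega/3$, because $\omega\ge0.8\sqrt n\lambda$.

Let $S=\supp(\tth)$. For $j\notin S$ we have $u_jH_j=\omega|H_j|$. Therefore $\|B\|^2=\<\xi-u,H\>\le\frac43\omega\sqrt s\,\|H\|$, which gives $\|B\|^2\le\frac{16}9s\omega^2/C_{\min}$. Each $j\in T$ has $|(\Sigma H)_j|\ge2\omega/3$, so $\hk\le4sC_{\max}/C_{\min}$. With $I=S\cup T$ we have $H_I=\Sigma_{I,I}^{-1}(\xi-u)_I$ and $H_{I^c}=0$. Thus $\|\hth-\tth\|_\infty\le C\rho\lambda$.

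Since $\uth-\tth=(1-\hk/n)(\dth-\tth)+(\hk/n)(\hth-\tth)$, equation \eqref{eq:rank} gives
\[
R=\Big((g+\delta)\sqrt{1-\hk/n}+\hk/\sqrt n\Big)(\hth-\tth).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:sup}]
On $\cE$ we have $H=Z-\Omega u$, so $\|\hth-\tth\|_\infty\le C(\|Z\|_\infty/\sqrt n+\|\Omega\|_\infty\lambda)$. This is $O_P(\Delta_n)$, and \eqref{eq:rank} gives the first claim. The second follows from Nazarov's inequality \cite[Lemma A.1]{CCK17}. Since $\Omega_{jj}\ge1$, that inequality says that moving every face of a rectangle by $x$ changes its probability under $Z$ by at most $Cx\sqrt{\log(2p)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:unknown}]
The optimality conditions give $\|(M-\Omega)X^\sT(y-X\hth)\|_\infty\le n\lambda\|M-\Omega\|_\infty$. Divide by $\sqrt n$ for the first claim, and by $\hr\asymp\sqrt n$ for the second.
\end{proof}

\section{Proof of Theorem \ref{thm:TV} (total variation)}\label{sec:proofTV}

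We may assume that $\eps$ is below any given constant. Since $\eps\ge2/n$, the sample size is then large. Let $\mathcal L(\zeta)$ be the integral over $t$ of the sum in Lemma \ref{lem:density}(b). The law of $\zeta^{\rm d}$ dominates $\mathcal L\phi_p$, so it suffices to prove
\begin{equation}\label{eq:goal}
\E(1-\mathcal L(\zeta))_+\le C\eps .
\end{equation}
In this section $y$ denotes the real parameter defined by
\[
t^2=t_*^2+2\sqrt n\,y,\qquad|y|\le n^{1/4}.
\]
Put $\bar k=\E k_*=n-\mu_*$, $x_-=\lfloor\bar k-\sqrt n\rfloor$ and $x_+=\lceil\bar k+\sqrt n\rceil$. For fixed $y$, consider the path
\begin{equation}\label{eq:path}
x\mapsto(t,\omega)=\Big(t,\frac{\Lambda t}{n-x}\Big),\qquad x\in[x_-,x_+].
\end{equation}
It has $\omega\in\cI$ and speed at most $C/n$. The $i$-th term in Lemma \ref{lem:density}(b) is present exactly when $k(i)=i$. We first show that such an integer $i$ is likely to exist, and then expand its term.

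\medskip\noindent$\bullet$ \emph{Existence of a solution to $k(i)=i$.} Let $N_y$ count the knots on \eqref{eq:path} and on the path that joins $t_*$ to $t$ with $x=\bar k$ fixed. The two paths have total length at most $C(1+|y|)/\sqrt n$, so
\begin{equation}\label{eq:Ny}
\E N_y\le C(1+|y|)\,\eps\sqrt n .
\end{equation}
Let $c_2$ be small enough that $\cQ\le c_2n$ implies $\|B\|^2+k\le n/4$ in Lemma \ref{lem:envelope}. By Markov's inequality and \eqref{eq:moments}, the event
\[
\cF'_y=\{\cQ\le c_2n,\ \ |k_*-\bar k|\le\sqrt n/2,\ \ N_y\le\sqrt n/4\}
\]
fails with probability at most $C(1+|y|)\eps$. On it, $k(x_-)>x_-$ and $k(x_+)<x_+$.

Suppose that $\cF'_y$ holds and no integer in $[x_-,x_+]$ solves $k(i)=i$. Then some integer $i$ has $k(i)\ge i+1$ and $k(i+1)\le i$. By Lemma \ref{lem:knots} there is a knot $x\in[i,i+1]$ with $k(x)=i$. So this situation has probability at most $e\,\E\cK$, where, along \eqref{eq:path},
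\[
\cK=\sum_{\text{knots }x}e^{-|x-k(x)|},\qquad\mathcal O=\int_{x_-}^{x_+}e^{-|x-k(x)|}\,\de x .
\]
We bound each of these quantities by the other. The function $x\mapsto\int_{-\infty}^{x-k(x)}e^{-|a|}\de a$ takes values in $[0,2]$. Between knots its derivative is $e^{-|x-k(x)|}$, and at a knot it jumps by at most $e\cdot e^{-|x-k(x)|}$. Hence $\mathcal O\le2+e\cK$. Also $\mathcal O\le2+\max_xk(x)\le C\cQ$. Lemmas \ref{lem:knots} and \ref{lem:envelope} now give
\[
\E\cK\le\frac Cn\,\E[\cQ\,\mathcal O]\le\frac Cn\Big(q\,\E\mathcal O+\E[\cQ^2;\cQ>C_2q]\Big)\le C\eps\,(1+\E\cK).
\]
Since $\E\cK<\infty$ and $\eps$ is small, $\E\cK\le C\eps$. Let $\cF_y$ be the event that $\cF_y'$ holds and an integer solution exists in $[x_-,x_+]$. We have shown that
\begin{equation}\label{eq:Fy}
\prob(\cF_y^c)\le C(1+|y|)\eps .
\end{equation}

\medskip\noindent$\bullet$ \emph{Expanding the density.} On $\cF_y$, evaluate everything at the smallest such solution. There $\mu=n-k$ and $U=n+D$. Put
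\[
\alpha=\frac{\|B\|^2-\E\|B_*\|^2}{\sqrt n},\qquad\beta=\frac D{\sqrt n}.
\]
Then $|\alpha|\le\sqrt n$, $V=n+\sqrt n(2y+\alpha)$ and $V-U=\sqrt n(2y+\alpha-\beta)$. We have $J\ge A/V\ge t^2/V$ and $\de t=\sqrt n\,\de y/t$. With $\psi(x)=x-\log(1+x)$, Stirling's formula gives
\[
\mu h_\mu(\mu)=\sqrt{\frac\mu{2\pi}}\,(1+O(1/n)),\qquad
f_n(\sqrt V)=\sqrt{\frac n{\pi V}}\,e^{-\frac n2\psi(V/n-1)}\,(1+O(1/n)).
\]
So the selected term, as a density in $y$, is at least $\pi^{-1/2}\exp(E_1+E_2+E_3-C/n)$, where
\begin{align*}
E_1&=\frac12\log\frac{\mu n}{Vt^2}\ge-\frac{2y}{\sqrt n}-\frac{|\alpha|}{2\sqrt n}-\frac{Ck}n,\\
E_2&=\frac n2\,\psi\Big(\frac{2y+\alpha}{\sqrt n}\Big)\ge\frac{(2y+\alpha)^2}4-\frac{(2y+\alpha)^3}{6\sqrt n},\\
E_3&=-\frac{n(2y+\alpha-\beta)^2}{2t^2}\ge-\frac{(2y+\alpha-\beta)^2}2\Big(1-\frac{2y}{\sqrt n}+C\eps+\frac{Cy^2}n\Big).
\end{align*}
Here we used $\log(1+x)\le x$, $\psi(x)\ge x^2/2-x^3/3$, and $n(1-C\eps)\le t_*^2\le n$.

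Expand the powers. We have $|\alpha|^3/\sqrt n\le\alpha^2$, $(|\alpha|+|\beta|)/\sqrt n\le\alpha^2+\beta^2+1/n$, and $\eps+(1+k)/n\le C\cQ/n$. Therefore
\[
E_1+E_2+E_3-\frac Cn\ge-y^2+W_y-\cR_y,
\]
where, with $\alpha_*=(V_*-n)/\sqrt n$ and $\beta_*=D_*/\sqrt n$,
\begin{align*}
W_y&=y(2\beta_*-\alpha_*)+\frac{8y^3/3-2y}{\sqrt n},\\
\cR_y&=|y|\big(2|\beta-\beta_*|+|\alpha-\alpha_*|\big)+C(1+y^4)\Big(\alpha^2+\beta^2+\frac\cQ n\Big).
\end{align*}
The term $W_y$ has size $\sqrt\eps$, but it is odd in $y$ and will integrate to zero.

\medskip\noindent$\bullet$ \emph{Conclusion.} By \eqref{eq:moments}, $\E\alpha_*^2+\E\beta_*^2\le C\eps$, and so $\E W_y^2\le C(1+y^6)\eps$. By Lemma \ref{lem:envelope} and $|k-k_*|\le N_y$,
\[
|\alpha-\alpha_*|+|\beta-\beta_*|\le C(1+|y|)\frac\cQ n+\frac{N_y}{\sqrt n}.
\]
On $\cF_y$, both $\cQ/n$ and $N_y/\sqrt n$ are bounded. Together with \eqref{eq:Ny}, this gives $\E[\cR_y;\cF_y]\le C(1+y^6)\eps$.

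Write $\pi(\de y)=\pi^{-1/2}e^{-y^2}\de y$. Using $e^x\ge1+x$,
\[
\mathcal L(\zeta)\ge\int_{|y|\le n^{1/4}}\ind_{\cF_y}\,(1+W_y-\cR_y)\,\pi(\de y).
\]
Since $W_y$ is odd,
\[
(1-\mathcal L(\zeta))_+\le\frac Cn+\int_{|y|\le n^{1/4}}\Big[\ind_{\cF_y^c}(1+|W_y|)+\ind_{\cF_y}\cR_y\Big]\pi(\de y).
\]
Finally, $\ind_{\cF_y^c}(1+|W_y|)\le2\,\ind_{\cF_y^c}+W_y^2$. Taking expectations and using \eqref{eq:Fy} proves \eqref{eq:goal}. \qed

\appendix

\section{Proof of Lemma \ref{lem:density}}\label{app:density}

The matrix $G=X\Omega^{1/2}$ has i.i.d.\ standard Gaussian entries, and $v=G^\sT(w-Gb)$. The optimality conditions of the Lasso say that $(b,v)$ belongs to
\[
\cM=\{(b,v):\ \Sigma^{1/2}v\in\Lambda\,\partial\|\tth+\Omega^{1/2}b\|_1\}.
\]
Fix a sign pattern $\epsilon$ with support $T$ of size $k<n$. Let $\cT=\Sigma^{1/2}\reals^T$, with projector $P$, and let $\cM_\epsilon$ be the part of $\cM$ where $\sign(\tth+\Omega^{1/2}b)=\epsilon$. On $\cM_\epsilon$, the vectors $P^\perp b=b_0$ and $Pv=v_0$ are constant. We use $(Pb,P^\perp v)$ as coordinates.

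\medskip\noindent\emph{A fixed $b$.} Let $b$ be deterministic, and put $\gamma^2=1+\|b\|^2$, $\bar w=w-Gb$, $r=\|\bar w\|$ and $v=G^\sT\bar w$. Then $\bar w\sim\normal(0,\gamma^2\id_n)$. Gaussian regression gives $G=-\bar wb^\sT/\gamma^2+G'$, where $G'$ is independent of $\bar w$ and has i.i.d.\ $\normal(0,\Sigma_b)$ rows, with $\Sigma_b=\id-bb^\sT/\gamma^2$. Given $r$, we therefore have $v\sim\normal(-r^2b/\gamma^2,r^2\Sigma_b)$. Note that $\det\Sigma_b=\gamma^{-2}$ and $\Sigma_b^{-1}=\id+bb^\sT$. Writing $f_n(x)=c_nx^{n-1}e^{-x^2/2}$, the density of $(v,r)$ is
\begin{equation}\label{eq:vr}
\frac{c_n}{(2\pi)^{p/2}r^p}\Big(\frac r\gamma\Big)^{n-1}\exp\Big\{-\frac{\|v\|^2+(r^2+\<b,v\>)^2}{2r^2}\Big\}.
\end{equation}
Moreover $G^\sT G=vv^\sT/r^2+W'$, where $W'$ is Wishart with $n-1$ degrees of freedom and scale $\Sigma_b$, independent of $(v,r)$.

Denote compression to $\cT$ by a subscript. A standard Wishart matrix of size $j$ with $n-1$ degrees of freedom has expected determinant $(n-1)!/(n-1-j)!$. After whitening and rotating, the rank-one term changes a single diagonal entry. Hence
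\begin{equation}\label{eq:det}
\E[\det(G^\sT G)_\cT\mid v,r]=\frac{(n-1)!}{(n-1-k)!}\,\det(\Sigma_b)_\cT\,\Big(1+\frac{\<Pv,(\Sigma_b)_\cT^{-1}Pv\>}{(n-k)r^2}\Big).
\end{equation}
Let $\Pi(b,v,r)$ be the product of \eqref{eq:vr} and \eqref{eq:det}. It is continuous for $r>0$.

\medskip\noindent\emph{The Lasso.} For $x\in\cT$, let $b(x)\in b_0+\cT$ solve $PG^\sT(w-Gb)=x$, and let $v(x),r(x)$ be the corresponding values. The map $x\mapsto b(x)$ is almost surely an affine bijection, and $|\de x/\de b|=\det(G^\sT G)_\cT$. For continuous $\varphi$ with compact support in $\{r>0\}$, changing variables gives
\[
\int_\cT\E\,\varphi(b(x),v(x),r(x))\,\de x=\int_{(b_0+\cT)\times\reals^p\times(0,\infty)}\varphi\,\Pi\ \de b\,\de v\,\de r .
\]
Multiply $\varphi$ by an approximate identity in $Pv$, centered at $v_0$. Since $Pv(x)=x$, continuity of the integrands shows that $(Pb(v_0),P^\perp v(v_0),r(v_0))$ has density $\Pi$ evaluated at $Pv=v_0$. By uniqueness of the Lasso, $\sign(\hth)=\epsilon$ exactly when $(b(v_0),v(v_0))\in\cM_\epsilon$, and this is then the pair of the Lasso. Thus $\Pi$ is the density of $(b,v,\hr)$ on $\cM_\epsilon\times(0,\infty)$.

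\medskip\noindent\emph{Passing to $\zeta$.} Fix $t,r>0$, and let $\mu=tr$ and $\omega=\Lambda/r$. By the optimality condition for \eqref{eq:denoise}, the map $(b,v)\mapsto\zeta=v/r+tb$ is a bijection from $\cM$ to $\reals^p$, and $B=tb$. On $\cM_\epsilon$ its Jacobian is $t^kr^{k-p}=\mu^kr^{-p}$. We have $V=t^2\gamma^2$, $\nu=Pv/r$, and $(U-V)/t=r+\<b,v\>/r-t$. Expanding the squares gives
\[
\frac{\|v\|^2+(r^2+\<b,v\>)^2}{r^2}=\|\zeta\|^2+\Big(\frac{U-V}t\Big)^2+2\mu-V .
\]
Also $\det(\Sigma_b)_\cT=A/V$ and $(\Sigma_b)_\cT^{-1}=\id+PB(PB)^\sT/A$. So the right side of \eqref{eq:det} equals $J\,(n-1)!/(n-1-k)!$. Since $r/\gamma=\mu/\sqrt V$, we obtain
\[
\Pi=\frac{\mu^k}{r^p}\,\phi_p(\zeta)\;\sqrt{2\pi}\,c_n^2(n-1)!\;\frac{\phi((U-V)/t)\,h_{n-k}(\mu)\,J}{f_n(\sqrt V)} .
\]
The duplication formula gives $\sqrt{2\pi}\,c_n^2(n-1)!=a_n$.

For (a), multiply by the conditional density $\gamma f_n(t\gamma)=(\sqrt V/t)f_n(\sqrt V)$ of $\tilde t$, and change variables from $(b,v)$ to $\zeta$. For (b), on patterns of size $i$, first substitute $r=(n-i)/t$, for which $|\de r/\de t|=\mu/t^2$. Then change variables from $(b,v)$ to $\zeta$ and sum over patterns. \qed

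\section{Proof of Lemma \ref{lem:envelope}}

A centered Gaussian variable $g$ of variance at most one satisfies $\E(|g|-a)_+^2\le e^{-a^2/2}$ for $a\ge0$. Hence $\E\cQ\le q+2s\le Cq$. Since $\sqrt\cQ$ is a $C$-Lipschitz function of $\zeta$, Gaussian concentration gives the tail bound.

Let $S=\supp(\tth)$. For $j\notin S$ we have $u_jH_j=\omega|H_j|$. Therefore
\[
\|B\|^2=\<\xi-u,H\>\le\sum_{j\in S}(|\xi_j|+\omega)|H_j|+\sum_{j\notin S}(|\xi_j|-\omega)_+|H_j|\le C\sqrt\cQ\,\|H\|,
\]
and so $\|B\|^2\le C\cQ$. For $j\in\overline T$,
\[
\eta(1-\eta)\omega_-\le|u_j|-\uo\le(|\xi_j|-\uo)_++|(\Sigma H)_j| .
\]
Squaring and summing gives $\omega^2|\overline T|\le C\cQ$, and hence $k\le C\cQ$. Next,
\[
\|\nu\|^2\le k\omega^2/C_{\min},\qquad\|P\zeta\|\le\|B\|+\|\nu\|,\qquad|\<\zeta,B\>|\le\|B\|^2+\omega\sqrt{s+k}\,\|H\| .
\]
These give the remaining bounds. The statements about paths follow by integrating \eqref{eq:deriv}, since $\<\zeta,P^\perp B\>=\<\zeta,B\>-\<P\zeta,B\>$ and $\<\zeta,\nu\>=\<P\zeta,\nu\>$. \qed

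\section{Proof of Lemma \ref{lem:knots}}

Let $H^j$ solve \eqref{eq:denoise} under the constraint $\Theta_j=0$. Let $k^j$ be the support size of $t\tth+H^j$, and put $m_j=(\Sigma H^j)_j$. These quantities depend on $\xi$ only through $\xi_{\sim j}$, the coordinates other than $j$. The function $m_j$ is Lipschitz along the path. By the optimality conditions, $\Theta_j=0$ if and only if $|\xi_j-m_j|\le\omega$. In that case $H=H^j$, $k=k^j$ and $u_j=\xi_j-m_j$. So the knots of coordinate $j$ are the solutions of $\xi_j=m_j(x)\pm\omega(x)$, and membership of $j$ in $T$ is constant between them.

Let $p_j$ be the conditional density of $\xi_j$ given $\xi_{\sim j}$. The one-dimensional area formula gives
\[
\E\Big[\sum_{\text{knots of }j}F(x,k(x))\,\Big|\,\xi_{\sim j}\Big]=\sum_\pm\int F(x,k^j)\,|\dot m_j\pm\dot\omega|\,p_j(m_j\pm\omega)\,\de x .
\]
The value of $p_j$ at an endpoint of an interval of length $\eta\omega$ is at most the integral of $p_j/(\eta\omega)+|p_j'|$ over that interval. Also $|p_j'/p_j|(\xi_j)=|(\Omega\xi)_j|$. Using the two end pieces of $[m_j-\omega,m_j+\omega]$, we get
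\[
\sum_\pm p_j(m_j\pm\omega)\le\E\Big[\Big(\frac1{\eta\omega}+|(\Omega\xi)_j|\Big)\ind\{j\in\overline T\setminus T\}\,\Big|\,\xi_{\sim j}\Big].
\]
For $j\notin T$ we have $k^j=k$ and, almost everywhere, $\dot m_j=(\Sigma\dot H)_j$. Summing over $j$,
\[
\E\sum_{\text{knots}}F\le\E\int F(x,k(x))\sum_{j\in\overline T}\Big(\frac1{\eta\omega}+|(\Omega\xi)_j|\Big)\big(|(\Sigma\dot H)_j|+|\dot\omega|\big)\,\de x .
\]
By Lemma \ref{lem:envelope} and the definition of $\cQ$, the squares of the first factors sum to at most $C(\omega^2|\overline T|+\cQ)\le C\cQ$. The squares of the second factors sum to at most $C\cQ$ times the squared speed. Cauchy--Schwarz gives the stated inequality. Taking $F=1$ gives the bound $C\ell q$, and in particular shows that there are finitely many knots.

Finally, suppose that two coordinates have a knot at the same $x$. In the relation $\xi=\Sigma(\Theta-t(x)\tth)+u$, two of the pairs $(\Theta_j,u_j)$ are then determined by $x$ and a sign. Each other pair has one free parameter. So $\xi$ lies in a finite union of $C^1$ images of sets of dimension $p-1$, which has probability zero. \qed

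\section{Proof of Lemma \ref{lem:SE}}\label{app:SE}

Recall that $\E\<\zeta,B\>=\E k$. The equations to be solved are therefore
\begin{equation}\label{eq:SE}
t^2+\E\|B\|^2=n,\qquad\mu+\E k=n,\qquad\omega=\Lambda t/\mu .
\end{equation}

\noindent\emph{Regime (A).} Choose $\eta\le1/10$ with $(1-\eta)^4\kappa\ge\sqrt2$. Put $\bar\omega=\sqrt n\lambda$ and $\cI=[(1-\eta)^2\bar\omega,4\bar\omega]$. This interval is admissible, and $q\asymp n\eps$. On the rectangle $(t,\mu)\in[(1-\eta)\sqrt n,\sqrt n]\times[n/2,n]$ we have $\omega\in[(1-\eta)\bar\omega,2\bar\omega]$. By Lemma \ref{lem:envelope}, $\E\|B\|^2+\E k\le Cn\eps\le\eta n$ there, if $c_0$ is small. So the continuous map $(t,\mu)\mapsto(\sqrt{n-\E\|B\|^2},\,n-\E k)$ sends the rectangle into itself. Brouwer's theorem gives a solution.

\medskip\noindent\emph{Regime (B): existence.} Existence and bounds in this regime are due to \cite{CMW23}. We include a short argument for the form we need.

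The function ${\sf r}(t,\omega)=\E\|B\|^2$ is continuous on $[0,\infty)^2$. It is nondecreasing in $t$ by \eqref{eq:deriv}, and ${\sf r}(0,\omega)\to0$ as $\omega\to\infty$. Let $\omega_0=\sup(\{0\}\cup\{\omega:{\sf r}(0,\omega)\ge n\})$. For $\omega>\omega_0$, the first equation in \eqref{eq:SE} has a unique solution $t(\omega)\in(0,\sqrt n]$, and it is continuous in $\omega$. Along this solution put $\Delta(\omega)=\Lambda t/\omega+\E k-n$. Then $\Delta\to-n$ as $\omega\to\infty$. Since $\E k-\E\|B\|^2=\E\<u,H\>$,
\[
\Delta(\omega)=t\Big(\frac\Lambda\omega-t\Big)+\E\<u,H\>\ge t\Big(\frac\Lambda\omega-t-\omega\|\tth\|_1\Big)+\omega\,\E\|\Theta\|_1 .
\]
This is positive near $\omega_0$. Indeed, if $\omega_0=0$ the bracket is positive there. If $\omega_0>0$, then $t(\omega)\to0$ while the last term has a positive limit. Hence $\Delta$ has a zero.

\medskip\noindent\emph{Regime (B): bounds.} Choose $a$ with $d(a)\le(1-1/(2K))n$. We may assume that $a\le C$. To see this, let $s_0=\|\tth\|_0$ and note that
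\[
d(a)\ge s_0a^2/C_{\max},\qquad d(a')\le\big(s_0(1+a'^2)+pe^{-a'^2/2}\big)/C_{\min}\quad\text{for all }a'\ge0 .
\]
If $a$ is large, then $s_0/n$ is small, and $d(a')\le n/2$ for a suitable constant $a'$.

For $x\in\partial\|\tth\|_1$, monotonicity of the subdifferential gives $\<u/\omega-x,H\>\ge0$. Hence
\[
\<\zeta,B\>-\frac a\omega\<u,H\>\le\|\zeta-a\Omega^{1/2}x\|\,\|B\| .
\]
Minimize over $x$ and take expectations at the solution of \eqref{eq:SE}, where $\E\<u,H\>=t^2-\mu$. We obtain
\[
n-\mu-\frac a\omega(t^2-\mu)\le\sqrt{d(a)\,n}\le(1-c)n .
\]
Thus $cn\le\mu+at^2/\omega=\mu(1+at/\Lambda)\le C\mu$. Next,
\[
\mu-t^2\le\omega\sqrt p\,\E\|H\|\le C\omega n=Cn\Lambda t/\mu\le Ct\sqrt n,
\]
which gives $t\ge c\sqrt n$. Consequently $\omega_*\asymp1$. Take $s=p$, $\eta=1/10$ and $\cI=[(1-\eta)\omega_*,2\omega_*]$. This interval is admissible, and $q\le Cn$.

\medskip\noindent\emph{Moments.} By \eqref{eq:deriv}, $\nabla_\zeta U=B+P\zeta$, $\nabla_\zeta V=2PB$, ${\rm div}\,B=k$ and $\|\nabla_\zeta B\|_F^2=k$. So \eqref{eq:meyer} and Lemma \ref{lem:envelope} bound the first three terms of \eqref{eq:moments}. For the fourth, use $k_*-\E k_*=U_*-n-D_*$. \qed

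\section{Proof of Proposition \ref{propo:lower}}\label{app:lower}

Fix a set $S$ of size $s$ and take $\tth=\vartheta\mathbf 1_S$, with $\vartheta>0$ as large as needed. For any unit vector $a$,
\begin{equation}\label{eq:cos}
d^*\ge\tfrac12\big|\E\cos\<a,\zeta^{\rm d}\>-e^{-1/2}\big| .
\end{equation}

\noindent\emph{(a)} The bound $\|H_*\|\le C\sqrt\cQ$ does not depend on $\vartheta$. So, for large $\vartheta$, all coordinates of $\Theta_*$ in $S$ are positive with probability at least $3/4$. Then $\E(u_*)_j\ge\omega_*/2$ for $j\in S$. Since $\E u_*=-\Sigma^{1/2}\E B_*$, we get $\|\E B_*\|^2\ge cq$. Lemma \ref{lem:envelope} gives the reverse bound. Put $a=\E B_*/\|\E B_*\|$ and $\varsigma^2=\|\E B_*\|^2/\mu_*\asymp\eps$.

On the event $\cE$ of Section \ref{sec:proofRank}, identity \eqref{eq:identity} reads
\[
\<a,\zeta^{\rm d}\>=\<a,\zeta'\>+(g+\delta)\frac{\sqrt{n-\hk}}\mu\,\<a,B\> .
\]
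There $|g|\le CL$, $\|B-B_*\|\le CL$, $\|B\|\le C\sqrt n$, and $\sqrt{n-\hk}/\mu=\mu_*^{-1/2}(1+O(L/\sqrt n))$. Also ${\rm Var}\<a,B_*\>\le1$, because $B_*$ is $1$-Lipschitz in $\zeta$. Hence
\[
\E\big[\,|\<a,\zeta^{\rm d}\>-\<a,\zeta'\>-\varsigma g|\,;\cE\big]\le Cn^{-1/10}.
\]
It follows that $\E\cos\<a,\zeta^{\rm d}\>=e^{-(1+\varsigma^2)/2}+O(n^{-1/10})$. Now apply \eqref{eq:cos}.

\medskip\noindent\emph{(b)} Put $m=n-s\ge n/2$, $a=\mathbf 1_S/\sqrt s$ and $W=X_S^\sT X_S$. Let $\Pi_S$ be the projector onto the range of $X_S$. The candidate solution with positive signs on $S$ has error $\bar b=W^{-1}(X_S^\sT w-\Lambda\mathbf 1)$ and residual $\bar w=w-X_S\bar b$. The variables
\[
Y=\frac1{\<a,W^{-1}a\>},\qquad Y'=\|w-\Pi_Sw\|^2,\qquad g_0=\sqrt Y\,\<a,W^{-1}X_S^\sT w\>
\]
are independent, with laws $\chi^2_{m+1}$, $\chi^2_m$ and $\normal(0,1)$. We have $\|\bar w\|^2=Y'+n^2\eps/Y$, which is at most $2n$ with probability $1-O(e^{-cn})$. The columns outside $S$ are independent of $\bar w$. When $\|\bar w\|^2\le2n$, one of them violates the optimality conditions with probability at most $2pe^{-\Lambda^2/(4n)}\le2p^{-15}$. For large $\vartheta$, the candidate is therefore the Lasso with probability $1-O(1/n)$. In that case
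\[
\<a,\zeta^{\rm d}\>=\frac{\Lambda\sqrt s+m\<a,\bar b\>}{\|\bar w\|}=\frac{mg_0+n\sqrt\eps\,(Y-m)/\sqrt Y}{\sqrt{YY'+n^2\eps}} .
\]
Put $x=Y/m-1$, $x'=Y'/m-1$ and $\eps'=n^2\eps/m^2\in[\eps,4\eps]$. Given $Y$ and $Y'$, the last expression is Gaussian, with variance and squared mean
\[
\varsigma^2=\frac1{(1+x)(1+x')+\eps'},\qquad\varkappa^2=\frac{\eps'mx^2\varsigma^2}{1+x}.
\]
Its cosine has conditional expectation $e^{-\varsigma^2/2}\cos\varkappa$. The event $|x|,|x'|\le1/2$ has probability $1-O(e^{-cn})$, and on it
\begin{align*}
e^{-\varsigma^2/2}&=e^{-1/2}\Big(1+\frac{x+x'+\eps'}2\Big)+O(x^2+x'^2+\eps^2),\\
\cos\varkappa&=1-\frac{\eps'mx^2}2+O\big(\eps mx^2(|x|+|x'|+\eps)+\eps^2m^2x^4\big).
\end{align*}
Since $\E x=1/m$, $\E x'=0$ and $\E[mx^2]=2+3/m$, we obtain
\[
\E\cos\<a,\zeta^{\rm d}\>=e^{-1/2}(1-\eps'/2)+O(\eps^2+1/n).
\]
Here $\eps\le c_0$ is small and $n\eps\ge64\log n$ is large. So \eqref{eq:cos} gives $d^*\ge c\eps$.

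\medskip\noindent\emph{(c)} When the candidate is the Lasso, coordinate $j\notin S$ of the remainder equals $-\<X_j,X_S\bar b\>/\sqrt n$, where $X_j$ is the $j$-th column of $X$. Given $(X_S,w)$, these $p-s\ge p/2$ variables are i.i.d.\ $\normal(0,\|X_S\bar b\|^2/n)$. We have
\[
\|X_S\bar b\|\ge n\sqrt{\eps/Y}-\|\Pi_Sw\|,\qquad\|\Pi_Sw\|^2=O_P(s),\qquad n\eps\ge64s\log p .
\]
So the common variance is at least $c\eps$ with probability tending to one. The maximum is then at least $c\sqrt{\eps\log p}\ge c\sqrt{s/n}\,\log p$, again with probability tending to one. \qed

\end{document}
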